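# Sofic entropy of Cartesian products via self-joinings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Austin bounded the sofic entropy of a Cartesian product from below by the doubly-quenched model-measure entropy of one factor plus the lower sofic entropy of the other. We give a short, self-contained proof for arbitrary systems, including the isomorphism-invariance of the three entropies involved.

The main step realizes a measurable factor map by one sequence of Borel maps between model spaces that respects all self-joinings. This replaces both Austin's theory of almost Lipschitz approximations and his appeal to the invariance theorem of Kerr and Li.

## 1. Introduction

Let $G$ be a countable group with identity $e$, and fix a sofic approximation $\Sigma=(\sigma_n:G\to\mathrm{Sym}(V_n))_{n\ge1}$. We use only that the sets $V_n$ are finite and nonempty, and that for each $g,h\in G$ we have $\sigma_n^g\sigma_n^hv=\sigma_n^{gh}v$ for all but $o(|V_n|)$ vertices $v\in V_n$. A **$G$-system** $(X,\mu,T)$ is a measure-preserving action of $G$ on a standard probability space.

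Sofic entropy was introduced by Bowen [4] and extended to all $G$-systems by Kerr and Li [10, 11]. Unlike Kolmogorov–Sinai entropy, it can be strictly subadditive under Cartesian products. The main result of Austin's paper [1] is a lower bound for the entropy of a product, in which one factor contributes a smaller quantity defined from measures on its model spaces. We give a simpler proof of that result.

### Model spaces and their entropies

The following definitions come from [1]. A **metric $G$-process** $(\mathcal X^G,\mu,S,d)$ consists of a compact metric space $(\mathcal X,d)$ and a Borel probability measure $\mu$ on $\mathcal X^G$ invariant under the shift $(S^gx)_h=x_{hg}$. Give $\mathcal X^{V_n}$ the metric
$$d_n(\mathbf x,\mathbf x')=\frac1{|V_n|}\sum_{v}d(x_v,x'_v).$$
The **pullback names** and **empirical distribution** of $\mathbf x\in\mathcal X^{V_n}$ are
$$\Pi_v\mathbf x=(x_{\sigma_n^gv})_{g\in G},\qquad P_{\mathbf x}=\frac1{|V_n|}\sum_v\delta_{\Pi_v\mathbf x}.$$
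A tuple of configurations is regarded as one configuration over the product alphabet. Thus $P_{(\mathbf x,\mathbf y)}$ is a coupling of $P_{\mathbf x}$ and $P_{\mathbf y}$.

Spaces of measures carry the weak$^*$ topology, and neighbourhoods are open. For a neighbourhood $\mathcal O$ of $\mu$, the set of **$\mathcal O$-good models** is $\Omega_n(\mathcal O)=\{\mathbf x\in\mathcal X^{V_n}:P_{\mathbf x}\in\mathcal O\}$. Let $\mathrm{cov}_\delta(A)$ be the least number of open $\delta$-balls centred in $A$ that cover $A$. The **sofic entropy** is
$$\mathrm h_\Sigma(\mu)=\sup_{\delta>0}\ \inf_{\mathcal O}\ \limsup_{n\to\infty}\frac1{|V_n|}\log\mathrm{cov}_\delta(\Omega_n(\mathcal O)).$$
The **lower sofic entropy** $\underline{\mathrm h}_\Sigma(\mu)$ has $\liminf$ in place of $\limsup$.

Let $I\subseteq\mathbb N$ be infinite. Probability measures $\mu_n$ on $\mathcal X^{V_n}$, $n\in I$, **doubly-quenched converge** to $\mu$ if the following hold along $I$ for every neighbourhood $\mathcal N$ of $\mu\times\mu$:

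- **(D1)** $(\mu_n\times\mu_n)(\Omega_n(\mathcal N))\to1$;
- **(D2)** $(\Pi_v)_*(\mu_n\times\mu_n)\in\mathcal N$ for all but $o(|V_n|)$ vertices $v$.

Later papers call this local and doubly empirical convergence [2, 7]. Let $\mathrm{cov}_{\varepsilon,\delta}(m)$ be the least number of open $\delta$-balls whose union has $m$-measure greater than $1-\varepsilon$. The **doubly-quenched model-measure sofic entropy** is
$$\mathrm h^{\mathrm{dq}}_\Sigma(\mu)=\sup\ \limsup_{n\in I}\frac1{|V_n|}\log\mathrm{cov}_{\varepsilon,\delta}(\mu_n),$$
where the supremum is over $\varepsilon\in(0,1)$, $\delta>0$, and all such $I$ and $(\mu_n)_{n\in I}$. We set $\log0=\sup\emptyset=-\infty$, and a sum with a term $-\infty$ is $-\infty$.

### The product theorem

Every $G$-system is isomorphic to a metric $G$-process: choose a compact metric generating the $\sigma$-algebra of $X$, and send $x$ to $(T^gx)_{g\in G}$. To obtain a theorem about systems one must compare different presentations, and the isomorphisms between them are only measurable. We do so with the following result. Recall that a **self-joining** of $\mu$ is a shift-invariant coupling of $\mu$ with itself.

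**Theorem A.** *Let $\Phi:(\mathcal X^G,\mu)\to(\mathcal Y^G,\nu)$ be a factor map between metric $G$-processes. There are Borel maps $\theta_n:\mathcal X^{V_n}\to\mathcal Y^{V_n}$ such that, for every self-joining $\lambda$ of $\mu$ and along any infinite set of indices $n$,*
$$P_{(\mathbf x_n,\mathbf x_n')}\to\lambda\quad\Longrightarrow\quad P_{(\theta_n\mathbf x_n,\theta_n\mathbf x_n')}\to(\Phi\times\Phi)_*\lambda .$$

We use it to prove Austin's theorem.

**Theorem B** (Austin). *The quantities $\mathrm h_\Sigma$, $\underline{\mathrm h}_\Sigma$ and $\mathrm h_\Sigma^{\mathrm{dq}}$ are isomorphism-invariants, and so are defined for all $G$-systems. Any two $G$-systems $(X,\mu,T)$ and $(Y,\nu,S)$ satisfy*
$$\mathrm h_\Sigma(\mu\times\nu,T\times S)\ \ge\ \mathrm h_\Sigma^{\mathrm{dq}}(\mu,T)+\underline{\mathrm h}_\Sigma(\nu,S).\tag{1}$$

When $\underline{\mathrm h}_\Sigma(\nu,S)=\mathrm h_\Sigma(\nu,S)$, inequality (1) is [1, Theorem B]. The general form is noted in [1, Subsection 7.1]. We assume neither ergodicity, nor finite entropy, nor a finite generating partition.

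**Corollary B′** (Austin). *If $\mathrm h^{\mathrm{dq}}_\Sigma(\mu,T)=\mathrm h_\Sigma(\mu,T)$ and $\underline{\mathrm h}_\Sigma(\nu,S)=\mathrm h_\Sigma(\nu,S)$, then the sofic entropy of the product is $\mathrm h_\Sigma(\mu,T)+\mathrm h_\Sigma(\nu,S)$.*

### Relation to earlier work

Austin's argument has two parts of very unequal length. For a fixed pair of metric processes, he obtains (1) from the Cauchy–Schwarz inequality and a count over fibres. We keep both ideas, in Lemma 4.1(ii) and Section 6.

Most of the work lies in passing from processes to systems. For $\mathrm h_\Sigma$, Austin compares his definition with that of Kerr and Li and quotes their invariance theorem. For $\mathrm h^{\mathrm{dq}}_\Sigma$, he approximates an isomorphism and its inverse by almost Lipschitz maps, and tracks their constants on the model spaces along slowly growing sequences of parameters. This takes about twenty auxiliary results, in Sections 2, 4, 5.3 and 6.1 of [1]. Hayes's reformulations [7, 8] also cite [1] for independence of the presentation. Kerr's definition of $\mathrm h_\Sigma$ by partitions [9] is invariant by construction, but needs separate comparison theorems and does not cover $\mathrm h_\Sigma^{\mathrm{dq}}$.

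Here $\theta_n$ is defined by minimizing over a finite set. We prove no continuity estimate for it, and we never approximate $\Phi^{-1}$. This is possible because all three entropies can be read from empirical distributions of pairs. Theorem A is applied three times:

- to the diagonal joining, to transport good models;
- to the product joining, to transport doubly-quenched convergence;
- to an arbitrary non-diagonal joining, to show that separated models stay separated when $\Phi$ is injective.

Several ingredients have precedents. Factor maps are lifted to finite models in [5, Subsection 6.1]. Graph and diagonal joinings appear, alongside the almost Lipschitz estimates, in the proof of [1, Theorem 6.4]. Sets with null boundary are used in sofic entropy theory in [2, 6]. The fact that (D1) implies (D2) is contained in the proof of [2, Theorem 3.1].

### Overview of the paper

Section 2 collects preliminaries, and Section 3 proves Theorem A. Section 4 studies two independent samples from a measure on a model space. Sections 5 and 6 prove the two assertions of Theorem B. No result of sofic entropy theory is assumed. We do not revisit the further Theorems C–E of [1].

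## 2. Some preliminaries

### 2.1. Packing numbers

A set is **$\delta$-separated** if its distinct points are at distance at least $\delta$. Let $\mathrm{pack}_\delta(A)$ be the largest size of a $\delta$-separated subset of $A$, and put
$$\mathrm{pack}_{\varepsilon,\delta}(m)=\min\{\mathrm{pack}_\delta(A):A\text{ Borel},\ m(A)>1-\varepsilon\}.$$
The open $\delta$-balls around a maximal $\delta$-separated subset of $A$ cover $A$, and an open $\delta$-ball contains at most one point of a $2\delta$-separated set. Hence
$$\mathrm{pack}_{2\delta}\le\mathrm{cov}_\delta\le\mathrm{pack}_\delta,\qquad \mathrm{pack}_{\varepsilon,2\delta}\le\mathrm{cov}_{\varepsilon,\delta}\le\mathrm{pack}_{\varepsilon,\delta}.$$
So all three entropies may be computed with packing numbers.

### 2.2. Limits of empirical distributions

We use two standard facts about compact metric spaces [3]. First, their spaces of probability measures are compact and metrizable. Second, the **mapping theorem**: if $m_n\to m$ and a Borel map $\psi$ is continuous at $m$-almost every point, then $\psi_*m_n\to\psi_*m$.

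A **$\mu$-sequence** is a sequence $\mathbf x_n\in\mathcal X^{V_n}$, indexed by an infinite subset of $\mathbb N$, such that $P_{\mathbf x_n}\to\mu$.

**Lemma 2.1.** *For any $\mathbf x_n\in\mathcal X^{V_n}$, every subsequential limit of $P_{\mathbf x_n}$ is shift-invariant.*

*Proof.* Let $g\in G$, and let $f\in C(\mathcal X^G)$ depend on finitely many coordinates. Then $f(S^g\Pi_v\mathbf x_n)=f(\Pi_{\sigma_n^gv}\mathbf x_n)$ for all but $o(|V_n|)$ vertices. Since $\sigma_n^g$ is a permutation, averaging gives $\int(f\circ S^g-f)\,dP_{\mathbf x_n}\to0$. Such functions $f$ are dense in $C(\mathcal X^G)$. ∎

**Lemma 2.2.** *Let $W_n\subseteq\mathcal X^{V_n}$, and suppose that every $\mu$-sequence eventually satisfies $\mathbf x_n\in W_n$. Then there is a neighbourhood $\mathcal O$ of $\mu$ with $\Omega_n(\mathcal O)\subseteq W_n$ for all large $n$.*

*Proof.* Let $\mathcal O_1\supseteq\mathcal O_2\supseteq\cdots$ be a neighbourhood basis at $\mu$. If the conclusion fails, choose $n_1<n_2<\cdots$ and $\mathbf x_{n_k}\in\Omega_{n_k}(\mathcal O_k)\setminus W_{n_k}$. This $\mu$-sequence contradicts the hypothesis. ∎

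## 3. Factor maps and self-joinings

*Proof of Theorem A.* Put $\varphi(x)=\Phi(x)_e$, so that $\Phi(x)_g=\varphi(S^gx)$ for $\mu$-almost every $x$. Let
$$\gamma=(\mathrm{id},\varphi)_*\mu\in\mathrm{Prob}(\mathcal X^G\times\mathcal Y),$$
and let $\rho$ be a metric for the weak$^*$ topology on this space of measures. Write $Q_{\mathbf x,\mathbf y}$ for the image of $P_{(\mathbf x,\mathbf y)}$ under $(x,y)\mapsto(x,y_e)$.

Choose nonempty finite sets $D_1\subseteq D_2\subseteq\cdots$ with dense union in $\mathcal Y$, and order each $D_n^{V_n}$. Define
$$\theta_n\mathbf x:=\text{the first }\mathbf y\in D_n^{V_n}\text{ that minimizes }\rho(Q_{\mathbf x,\mathbf y},\gamma).$$
This map is Borel, since it is determined by comparing finitely many continuous functions of $\mathbf x$.

*Step 1. Every $\mu$-sequence satisfies $Q_{\mathbf x_n,\theta_n\mathbf x_n}\to\gamma$.*

It suffices to exhibit good competitors in the minimization. The Borel subsets of $\mathcal X^G$ with $\mu$-null boundary form an algebra. This algebra contains arbitrarily small open balls around every point, so it generates the Borel $\sigma$-algebra and approximates every Borel set in measure. Hence $\varphi$ is a limit in measure of maps $\psi$, each taking values in some $D_m$ and having level sets in this algebra. Such maps are continuous at $\mu$-almost every point.

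Fix one of them, and define $\mathbf y_n$ by $(\mathbf y_n)_{\sigma_n^ev}=\psi(\Pi_v\mathbf x_n)$. Then $\mathbf y_n\in D_n^{V_n}$ for $n\ge m$, and the mapping theorem gives
$$Q_{\mathbf x_n,\mathbf y_n}=(\mathrm{id},\psi)_*P_{\mathbf x_n}\to(\mathrm{id},\psi)_*\mu .$$
By minimality,
$$\limsup_n\rho(Q_{\mathbf x_n,\theta_n\mathbf x_n},\gamma)\le\rho\big((\mathrm{id},\psi)_*\mu,\gamma\big).$$
The right side tends to $0$ as $\psi\to\varphi$ in measure.

*Step 2. Identifying the limit.*

Suppose $P_{(\mathbf x_n,\mathbf x_n')}\to\lambda$. Then $(\mathbf x_n)$ and $(\mathbf x'_n)$ are both $\mu$-sequences. Let $\kappa$ be any subsequential limit of
$$P_{(\mathbf x_n,\ \mathbf x_n',\ \theta_n\mathbf x_n,\ \theta_n\mathbf x_n')},$$
and let $(x,x',y,y')$ have law $\kappa$. The pair $(x,x')$ has law $\lambda$. By Step 1, the pair $(x,y_e)$ has law $\gamma$, so $y_e=\varphi(x)$ almost surely.

Since $\kappa$ is invariant by Lemma 2.1, also $y_g=\varphi(S^gx)$ almost surely for each $g\in G$. Thus $y=\Phi(x)$ almost surely, and likewise $y'=\Phi(x')$. So $(y,y')$ has law $(\Phi\times\Phi)_*\lambda$. This holds for every subsequential limit $\kappa$, and the theorem follows by compactness. ∎

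## 4. Two samples from a model measure

The two parts of the next lemma come from the first and second moments of one random variable. Part (ii) is the main implication of [1, Theorem A].

**Lemma 4.1.** *Suppose that $(\mu_n)_{n\in I}$ satisfies (D1) for every neighbourhood of $\mu\times\mu$.*

*(i) The sequence doubly-quenched converges to $\mu$.*

*(ii) Let $(\mathcal Y^G,\nu)$ be another metric $G$-process and $\mathcal N$ a neighbourhood of $\mu\times\nu$. There is a neighbourhood $\mathcal O$ of $\nu$ such that*
$$\mu_n\{\mathbf x:(\mathbf x,\mathbf y)\in\Omega_n(\mathcal N)\}\to1$$
*along $I$, uniformly over $\mathbf y\in\Omega_n(\mathcal O)$.*

*Proof.* Let $f\in C(\mathcal X^G)$ be real with $\int f\,d\mu=0$. Draw $\mathbf x,\mathbf x'$ independently from $\mu_n$, and put $a_v=f(\Pi_v\mathbf x)$ and $a'_v=f(\Pi_v\mathbf x')$. The variables
$$R_n=\frac1{|V_n|}\sum_va_va_v'=\int f\otimes f\,dP_{(\mathbf x,\mathbf x')}$$
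are uniformly bounded, and tend to $0$ in probability by (D1). Therefore
$$\mathbb ER_n=\frac1{|V_n|}\sum_v(\mathbb Ea_v)^2\to0,\qquad \mathbb E[R_n^2]=\frac1{|V_n|^2}\sum_{v,w}\big(\mathbb E[a_va_w]\big)^2\to0.\tag{2}$$

(i) Since $f$ was arbitrary, the first limit shows that $(\Pi_v)_*\mu_n$ lies in any given neighbourhood of $\mu$ for all but $o(|V_n|)$ vertices. The map $m\mapsto m\times m$ is continuous, so (D2) follows.

(ii) Consider the functions $f\otimes h$ with $f,h$ continuous, $|h|\le1$, and either $f=1$ or $\int f\,d\mu=0$. They span a dense subspace of $C(\mathcal X^G\times\mathcal Y^G)$. The conclusion is preserved under finite intersections of neighbourhoods, so we may assume that
$$\mathcal N=\Big\{\kappa:\ \Big|\int f\otimes h\,d\kappa-\int f\,d\mu\int h\,d\nu\Big|<\eta\Big\}$$
for one such function and some $\eta>0$.

If $f=1$, this is a condition on the second marginal alone, and we use it to define $\mathcal O$. If $\int f\,d\mu=0$, then the Cauchy–Schwarz inequality and (2) give, for every $\mathbf y\in\mathcal Y^{V_n}$,
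$$\mathbb E\Big[\Big(\int f\otimes h\,dP_{(\mathbf x,\mathbf y)}\Big)^2\Big]=\frac1{|V_n|^2}\sum_{v,w}\mathbb E[a_va_w]\,h(\Pi_v\mathbf y)h(\Pi_w\mathbf y)\le\sqrt{\mathbb E[R_n^2]}\to0.$$
By Chebyshev's inequality, any $\mathcal O$ will do. ∎

## 5. Isomorphism-invariance

Let $\Phi:(\mathcal X^G,\mu)\to(\mathcal Y^G,\nu)$ be an isomorphism of metric $G$-processes, and take $\theta_n$ from Theorem A. We write $d$ for the metric on either alphabet.

**Lemma 5.1.**

*(a) For each neighbourhood $\mathcal O'$ of $\nu$, there is a neighbourhood $\mathcal O$ of $\mu$ such that $\theta_n(\Omega_n(\mathcal O))\subseteq\Omega_n(\mathcal O')$ for all large $n$.*

*(b) The same holds for $\nu\times\nu$, $\mu\times\mu$ and the maps $\theta_n\times\theta_n$.*

*(c) For each $\delta>0$, there are $\delta'>0$ and a neighbourhood $\mathcal U$ of $\mu$ such that, for all large $n$,*
$$\mathrm{pack}_\delta(A)\le\mathrm{pack}_{\delta'}(\theta_nA)\qquad\text{for every }A\subseteq\Omega_n(\mathcal U).$$

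*Proof.* Theorem A for the diagonal joining shows that the maps $\theta_n$ send $\mu$-sequences to $\nu$-sequences. For the product joining, it shows that the maps $\theta_n\times\theta_n$ send $(\mu\times\mu)$-sequences to $(\nu\times\nu)$-sequences. Lemma 2.2 now gives (a) and (b).

Suppose that (c) fails for some $\delta$. Letting $\delta'$ tend to $0$ and $\mathcal U$ shrink to $\mu$, we find $\mu$-sequences $(\mathbf x_n)$ and $(\mathbf x_n')$, with a common index set, such that
$$d_n(\mathbf x_n,\mathbf x_n')\ge\delta\quad\text{and}\quad d_n(\theta_n\mathbf x_n,\theta_n\mathbf x_n')\to0 .$$
Pass to a subsequence along which $P_{(\mathbf x_n,\mathbf x_n')}$ converges. Its limit $\lambda$ is a self-joining of $\mu$ by Lemma 2.1. Over either alphabet we have $d_n(\mathbf x,\mathbf x')=\int d(x_e,x'_e)\,dP_{(\mathbf x,\mathbf x')}$, so Theorem A gives
$$\int d(x_e,x_e')\,d\lambda\ge\delta\quad\text{and}\quad\int d\big(\Phi(x)_e,\Phi(x')_e\big)\,d\lambda=0 .$$
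The second relation and the invariance of $\lambda$ imply that $\Phi(x)=\Phi(x')$ for $\lambda$-almost every $(x,x')$. But $\Phi$ is injective on a set of full $\mu$-measure, and both marginals of $\lambda$ equal $\mu$. Hence $x=x'$ almost surely, contradicting the first relation. ∎

*Proof of invariance in Theorem B.* By symmetry, it suffices to show that each entropy of $\mu$ is at most the corresponding entropy of $\nu$. Fix $\delta>0$, and take $\delta'$ and $\mathcal U$ from (c).

Given a neighbourhood $\mathcal O'$ of $\nu$, take $\mathcal O$ from (a). For all large $n$,
$$\mathrm{pack}_\delta(\Omega_n(\mathcal O\cap\mathcal U))\le\mathrm{pack}_{\delta'}(\Omega_n(\mathcal O')).$$
Since $\delta'$ does not depend on $\mathcal O'$, this proves the inequality for both $\mathrm h_\Sigma$ and $\underline{\mathrm h}_\Sigma$.

Next let $(\mu_n)_{n\in I}$ doubly-quenched converge to $\mu$, and put $\nu_n=(\theta_n)_*\mu_n$. By (b), these measures satisfy (D1) for $\nu$. So they doubly-quenched converge to $\nu$ by Lemma 4.1(i).

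Fix $\varepsilon\in(0,1)$. Taking marginals in (D1) gives $\mu_n(\Omega_n(\mathcal U))>1-\varepsilon/2$ for all large $n\in I$. If $\nu_n(B)>1-\varepsilon/2$, then $A=\Omega_n(\mathcal U)\cap\theta_n^{-1}B$ has $\mu_n(A)>1-\varepsilon$. Applying (c) to $A$ and minimizing over $B$ gives
$$\mathrm{pack}_{\varepsilon,\delta}(\mu_n)\le\mathrm{pack}_{\varepsilon/2,\delta'}(\nu_n)$$
for all large $n\in I$. This proves the inequality for $\mathrm h_\Sigma^{\mathrm{dq}}$. ∎

## 6. Cartesian products

*Proof of inequality (1).* By Section 5, we may present the two systems as metric processes $(\mathcal X^G,\mu)$ and $(\mathcal Y^G,\nu)$, and give $\mathcal X\times\mathcal Y$ the sum of the two metrics. We may assume that neither term on the right of (1) is $-\infty$.

Fix $(\mu_n)_{n\in I}$ doubly-quenched converging to $\mu$, and fix $\varepsilon\in(0,1)$ and $\delta>0$. Given a neighbourhood $\mathcal N$ of $\mu\times\nu$, take $\mathcal O$ from Lemma 4.1(ii).

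For large $n\in I$, the fibre of $\Omega_n(\mathcal N)$ over each $\mathbf y\in\Omega_n(\mathcal O)$ has $\mu_n$-measure greater than $1-\varepsilon$. It therefore contains a $\delta$-separated set of size $\mathrm{pack}_{\varepsilon,\delta}(\mu_n)$. Choose such a set over each point of a largest $\delta$-separated subset of $\Omega_n(\mathcal O)$. The resulting pairs are $\delta$-separated, so
$$\mathrm{pack}_\delta(\Omega_n(\mathcal N))\ge\mathrm{pack}_{\varepsilon,\delta}(\mu_n)\cdot\mathrm{pack}_\delta(\Omega_n(\mathcal O)).$$
Take logarithms, divide by $|V_n|$, and let $n\to\infty$ along $I$. Since $\mathcal N$ was arbitrary,
$$\mathrm h_\Sigma(\mu\times\nu)\ge\limsup_{n\in I}\frac{\log\mathrm{pack}_{\varepsilon,\delta}(\mu_n)}{|V_n|}+\inf_{\mathcal O}\liminf_{n\to\infty}\frac{\log\mathrm{pack}_\delta(\Omega_n(\mathcal O))}{|V_n|}.$$
Both terms on the right increase as $\delta\downarrow0$, and the second tends to $\underline{\mathrm h}_\Sigma(\nu)$. Taking this limit, and then the supremum over $\varepsilon$, $I$ and $(\mu_n)$, proves (1). This completes the proof of Theorem B. ∎

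*Proof of Corollary B′.* Theorem B gives the lower bound. For the upper bound, let $\mathcal O_1$ and $\mathcal O_2$ be neighbourhoods of $\mu$ and $\nu$. The measures whose marginals lie in these sets form a neighbourhood $\mathcal N$ of $\mu\times\nu$, and $\Omega_n(\mathcal N)=\Omega_n(\mathcal O_1)\times\Omega_n(\mathcal O_2)$. Hence
$$\mathrm{cov}_{2\delta}(\Omega_n(\mathcal N))\le\mathrm{cov}_\delta(\Omega_n(\mathcal O_1))\cdot\mathrm{cov}_\delta(\Omega_n(\mathcal O_2)),$$
which gives $\mathrm h_\Sigma(\mu\times\nu)\le\mathrm h_\Sigma(\mu)+\mathrm h_\Sigma(\nu)$. ∎
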